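\documentclass[a4paper, oneside]{article}
\usepackage{lmodern}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{problem}[definition]{Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\abs}[1]{{\left\vert #1 \right\vert}}
\newcommand{\pair}[1]{\langle #1\rangle}

\begin{document}

\title{A Short Proof of Kopra's Criterion for Direct Primeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Kopra proved that if a non-sofic half-synchronized subshift is conjugate to a product of two infinite subshifts, then its Fischer graph contains an eventually geodesic strictly proximal pair of paths. We give a short self-contained proof. It constructs the pair directly from an elementary observation on follower sets, and it needs neither bipartite codes, nor the canonicity of Fischer graphs, nor the Fischer graphs of the factors. We also include the deduction that all Dyck shifts are direct prime.
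\end{abstract}

\noindent\textbf{Keywords:} direct factorizations, half-synchronized subshifts, follower sets, Fischer graphs, Dyck shifts

\section{Introduction}

A subshift is direct prime if it is not conjugate to a product of two subshifts that both have more than one point. Lind~\cite{Lind84} studied this notion for shifts of finite type by means of entropy, and Meyerovitch~\cite{Mey17} established it for several other systems, among them the $n$-Dyck shifts with $n$ prime. Kopra~\cite{Kop23} then found a criterion which covers all Dyck shifts, as well as the non-sofic beta-shifts and $S$-gap shifts: a non-sofic half-synchronized subshift with a fixed point is direct prime unless its Fischer graph contains two eventually geodesic paths that form a strictly proximal pair.

The proof in~\cite{Kop23}, which is the only one we know of, finds such a pair in the Fischer graph of a product $Y\times Z$ and then transports it to the given subshift $X$. For the first part it is shown that $Y$ and $Z$ are half-synchronized and that the Fischer graph of their product is the product of their Fischer graphs. For the second part the conjugacy is decomposed into bipartite codes by a theorem of Nasu~\cite{Nasu86}. Each code is lifted to Krieger graphs, the lift is restricted to Fischer graphs by a theorem of Fiebig and Fiebig~\cite{FF92}, and the restriction is shown to preserve the pair.

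We prove the same result (Theorem~\ref{crit} and Corollary~\ref{critCor}) without any of these steps. We keep Kopra's idea of combining a geodesic in one factor with a proximal pair in the other, but we apply it to configurations, each of which traces a definite path of follower sets. The only Fischer graph that appears is that of $X$. Since no edge of the Krieger graph leaves it, we can stay inside it simply by never altering the negative coordinates of a configuration of $X$.

All we need to know about conjugacies is that they act locally on the traced paths (Lemma~\ref{local}). This fact is not new. It is a weak form of the canonicity of the Krieger graph, due to Krieger~\cite{Kri84} for sofic shifts and to Fiebig and Fiebig~\cite{FF92} in general; see Thomsen~\cite{Tho25} for a recent proof in the sofic case. The weak form has a one-paragraph proof, which we give. It resembles the textbook proof that being of finite type is a conjugacy invariant~\cite{LM95}, and French and Pavlov~\cite{FP17} use related arguments for follower and extender sets of finite words.

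\section{Preliminaries}

Our notation mostly follows~\cite{Kop23}, and the standard facts of this section can be found in~\cite{LM95}. A \emph{subshift} is a nonempty closed shift-invariant set $X\subseteq A^\Z$, where $A$ is finite. We write $x[i,j]=x[i]\cdots x[j]$, allowing $i=-\infty$ and $j=\infty$, and $L(X)$ is the set of words that occur in configurations of $X$. The subshift is \emph{transitive} if for all $u,w\in L(X)$ some word $usw$ is in $L(X)$.

A map $F:X\to B^\Z$ is a \emph{sliding block code} of radius $r$ if $F(x)[i]=f(x[i-r,i+r])$ for some $f:A^{2r+1}\to B$. The same formula extends $F$ to all of $A^\Z$. A \emph{conjugacy} is a bijective sliding block code between subshifts, and its inverse is again a sliding block code.

For $x\in X$, $i\in\Z$ and $w\in L(X)$ we have the \emph{follower sets}
\begin{align*}
\omega_i(x)&=\{t\in A^\N\mid x[-\infty,i-1]\,t\in X\},\\
\omega(w)&=\{t\in A^\N\mid wt=x'[0,\infty]\text{ for some }x'\in X\}.
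\end{align*}
The subshift $X$ is \emph{sofic} if there are only finitely many sets $\omega_0(x)$, or equivalently if $L(X)$ is the set of labels of finite paths in some finite labeled graph. Products and conjugates of sofic shifts are sofic.

\begin{definition}\label{hs}
A transitive subshift $X$ is \emph{half-synchronized} if there are $x\in X$ and a finite suffix $w$ of $x[-\infty,-1]$ such that $\omega_0(x)=\omega(w)$ and every word of $L(X)$ occurs in $x[-\infty,-1]$.
\end{definition}

\section{Paths of Follower Sets}

The \emph{Krieger graph} $\K_X$ has the sets $\omega_0(x)$, $x\in X$, as its vertices. Whenever some sequence in a vertex $v$ begins with the symbol $a$, there is an edge $(v,a)$ with label $a$ from $v$ to $\{t\mid at\in v\}$. Thus every vertex has between $1$ and $\abs{A}$ outgoing edges. Each $x\in X$ traces a bi-infinite path $\hat x$ in $\K_X$, given by
\[\hat x[i]=(\omega_i(x),x[i]).\]
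Because $X$ is closed, the label of any right-infinite path $p$ from $\omega_i(x)$ belongs to $\omega_i(x)$. So we may \emph{redirect $x$ along $p$ at $i$}: there is a configuration of $X$ whose path agrees with $\hat x$ at the coordinates below $i$ and then follows $p$.

If $X$ and $w$ are as in Definition~\ref{hs}, the \emph{Fischer graph} $\F_X$ is the strongly connected component of $\omega(w)$ in $\K_X$. It does not depend on $w$~\cite{FF92}, although we will not need this. We use two well-known properties of it.

\begin{lemma}\label{closed}
No edge of $\K_X$ leads out of $\F_X$, and every word of $L(X)$ labels a path in $\F_X$.
\end{lemma}
\begin{proof}
Let $x$ and $w$ be as in Definition~\ref{hs}. A path from $\omega(w)$ with label $u$ ends at $\omega(wu)$. Since $wu$ occurs in $x[-\infty,-1]$, this sequence has a suffix $wus$, which in turn ends in $w$. Hence $\omega_0(x)\subseteq\omega(wus)\subseteq\omega(w)=\omega_0(x)$, so $s$ labels a path back to $\omega(w)$. This proves the first claim. The second follows because, by transitivity, every word of $L(X)$ occurs in the label of a path from $\omega(w)$.
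\end{proof}

\begin{lemma}\label{local}
For every conjugacy $F:X\to Y$ there is $R\geq 1$ such that, for $y=F(x)$, the edge $\hat y[i]$ is determined by $\hat x[i-R,i+R]$ through a rule that depends on neither $x$ nor $i$.
\end{lemma}
\begin{proof}
It is enough to consider $i=0$. Let $F$ and $G=F^{-1}$ have radius $r\geq 1$, and extend both to the full shifts. A configuration $u$ then lies in $Y$ if and only if $G(u)\in X$ and $F(G(u))=u$. Apply this test to $u=y[-\infty,-1]\,t$, where $t$ is an arbitrary sequence starting at coordinate $0$. Whatever $t$ is, $G(u)$ agrees with $x$ below $-r$, and $F(G(u))$ agrees with $y$, hence with $u$, below $-2r$. Therefore $t\in\omega_0(y)$ if and only if
\[G(u)[-r,\infty]\in\omega_{-r}(x)\quad\text{and}\quad F(G(u))[-2r,\infty]=u[-2r,\infty].\]
These conditions involve only $\omega_{-r}(x)$ and $u[-4r,\infty]=y[-4r,-1]\,t$. So $\hat y[0]$ is determined by $\omega_{-r}(x)$ and $y[-4r,0]$, and both can be read from $\hat x[-5r,r]$.
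\end{proof}

\section{The Criterion for Direct Primeness}

\begin{definition}
A finite path is a \emph{geodesic} if no shorter path has the same initial and terminal vertices, and a right-infinite path is a geodesic if all its finite subpaths are. Two bi-infinite paths $p,q$ form an \emph{eventually geodesic strictly proximal pair} if
\begin{itemize}
\item $p[i,\infty]$ and $q[i,\infty]$ are geodesics for some $i$, and
\item $p$ and $q$ agree on arbitrarily long intervals of $\N$, but differ at infinitely many coordinates of $\N$.
\end{itemize}
\end{definition}

The next two statements are Theorem~4.5 and Corollary~4.6 in the arXiv version of~\cite{Kop23}.

\begin{theorem}\label{crit}
Let $X$ be a non-sofic half-synchronized subshift such that $\F_X$ has no eventually geodesic strictly proximal pair. If $X$ is conjugate to $Y\times Z$, then $Y$ or $Z$ is finite.
\end{theorem}
\begin{proof}
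One of the factors, say $Y$, is non-sofic. We suppose that $Z$ is infinite and construct a pair. Write $\pair{y,z}$ for the configuration of $X$ that corresponds to $(y,z)$. In $Y\times Z$ we have $\omega_i((y,z))=\omega_i(y)\times\omega_i(z)$, so Lemma~\ref{local}, applied to the conjugacy and to its inverse, gives an $R$ with the following property.
\begin{itemize}
\item[$(*)$] For $x=\pair{y,z}$, the path $\hat x$ and the pair of paths $(\hat y,\hat z)$ are computed from each other by local rules of radius $R$.
\end{itemize}

\emph{Choice of $z_1$ and $z_2$.} Fix a vertex $v=\omega_0(x)$ of $\F_X$ and a closed path $c$ at $v$ of length $\abs{c}\geq 2R$. Let $c_1,c_2,\dots$ list all closed paths at $v$ whose lengths are positive multiples of $\abs{c}$. Redirect $x$ at $0$ along
\[ccc\cdots\qquad\text{and along}\qquad c\,c_1c_2c_3\cdots,\]
and call the results $x_1=\pair{y_1,z_1}$ and $x_2=\pair{y_2,z_2}$. The list contains every power of $c$, so $\hat x_1$ and $\hat x_2$ agree on arbitrarily long intervals of $\N$, and they also agree below $2R$. By $(*)$, the paths $\hat z_1$ and $\hat z_2$ agree on arbitrarily long intervals of $\N$ and below $R$.

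By Lemma~\ref{closed}, each word of $L(X)$ occurs in the labels of infinitely many $c_k$. Hence every right tail of $y_2$ contains all words of $L(Y)$, and every right tail of $z_2$ contains all words of $L(Z)$. As $Z$ is infinite, $z_2$ is not eventually periodic. But $z_1$ is, so $z_1$ and $z_2$ differ at infinitely many coordinates of $\N$.

\emph{Choice of $y$.} The part of $\K_Y$ reachable from $\omega_R(y_2)$ contains $\hat y_2[R,\infty]$, so the labels of its finite paths are exactly the words of $L(Y)$. As $Y$ is non-sofic, this part is infinite. Out-degrees are finite, so there are arbitrarily long geodesics from $\omega_R(y_2)$, and by K\H{o}nig's lemma there is an infinite one. Redirect $y_2$ along it at $R$, and call the result $y$.

\emph{The pair.} Put $u_j=\pair{y,z_j}$ for $j=1,2$. Since $(\hat y,\hat z_j)$ agrees with $(\hat y_2,\hat z_2)$ below $R$, the path $\hat u_j$ agrees with $\hat x_2$ below $0$ by $(*)$. Thus $\hat u_j[0,\infty]$ starts at $v$, and it stays in $\F_X$ by Lemma~\ref{closed}. Again by $(*)$, the paths $\hat u_1$ and $\hat u_2$ agree on arbitrarily long intervals of $\N$, because $\hat z_1$ and $\hat z_2$ do. They differ at infinitely many coordinates of $\N$, because $z_1$ and $z_2$ do.

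Finally, $\hat u_j[2R,\infty]$ is a geodesic. Otherwise we could shorten one of its subpaths by some $k>0$ edges and redirect $u_j$ along the result at $2R$. This gives a configuration $u=\pair{y',z'}$ with $\hat u[n]=\hat u_j[n]$ for $n<2R$ and $\hat u[n]=\hat u_j[n+k]$ for all large $n$. By $(*)$,
\[\hat y'[n]=\hat y[n]\ \text{ for } n<R,\qquad \hat y'[n]=\hat y[n+k]\ \text{ for all large } n.\]
For large $n$, the path $\hat y'[R,n]$ then has the same endpoints as the longer geodesic $\hat y[R,n+k]$, which is impossible.

Extending $\hat u_1[0,\infty]$ and $\hat u_2[0,\infty]$ to the left by $\cdots ccc$, we obtain an eventually geodesic strictly proximal pair in $\F_X$, contrary to the assumption.
\end{proof}

\begin{corollary}\label{critCor}
If $X$ is as in Theorem~\ref{crit} and has a fixed point, then $X$ is direct prime.
\end{corollary}
\begin{proof}
In any factorization of $X$ one factor is finite. It inherits transitivity from $X$, so it is a single periodic orbit. It also inherits a fixed point, so it has only one configuration.
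\end{proof}

\section{Direct Primeness of Dyck Shifts}

The applications in~\cite{Kop23} depend on the criterion only through its statement, so they need no change. For completeness we include the principal one.

Let $n>1$. Reduce words over $\{\alpha_1,\dots,\alpha_n,\beta_1,\dots,\beta_n\}$ by the rules $\alpha_i\beta_i=1$ and $\alpha_i\beta_j=0$ for $i\neq j$, where $1$ is the empty word $\epsilon$ and $0$ is absorbing. The \emph{Dyck shift} $D_n$ consists of the configurations in which no subword reduces to $0$.

\begin{theorem}[Kopra~\cite{Kop23}]
For every $n>1$ the subshift $D_n$ is direct prime.
\end{theorem}
\begin{proof}
Each $w\in L(D_n)$ reduces to a word $ba$, where $b$ consists of $\beta$'s and $a$ of $\alpha$'s, and then $\omega(w)=\omega(a)$. Each such $w$ is also a subword of a word that reduces to $1$, and the latter words can be concatenated freely. So $D_n$ is transitive, and a left-infinite concatenation of all these words contains every word of $L(D_n)$ and has follower set $\omega(\epsilon)$. Thus $D_n$ is half-synchronized, and the vertices of its Fischer graph are the sets $\omega(a)$ with $a$ a word of $\alpha$'s.

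These sets are distinct. Indeed, let $a\neq a'$ with $\abs{a}\leq\abs{a'}$, and let $s$ be their longest common suffix. Then $a'$ ends in some $\alpha_i s$, and we can choose $j\neq i$ such that $a=s$ or $a$ ends in $\alpha_j s$. If $\bar s$ is the word of $\beta$'s with $s\bar s=1$, then $\bar s\beta_j\alpha_1\alpha_1\cdots$ lies in $\omega(a)$ but not in $\omega(a')$.

Hence $D_n$ is non-sofic, and $\F_{D_n}$ is the infinite rooted $n$-ary tree, with one edge in each direction between neighbors and $n$ loops at the root. In this graph a geodesic is determined by its endpoints. Two geodesics that agree at two coordinates therefore agree at all coordinates in between, which excludes an eventually geodesic strictly proximal pair. The constant configuration $\alpha_1^\Z$ is a fixed point, so Corollary~\ref{critCor} applies.
\end{proof}

\section{Conclusions}

Half-synchronization entered the proof of Theorem~\ref{crit} only through Lemma~\ref{closed}. The theorem therefore holds for any non-sofic subshift $X$ if $\F_X$ is replaced by a strongly connected component of $\K_X$ with the two properties in that lemma. Non-soficity, in contrast, is essential to the method, since it is what supplies an infinite geodesic. Our argument thus has no bearing on the following problem from~\cite{Kop23}.

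\begin{problem}
Which features of the Fischer graph of a transitive sofic shift force the shift to be direct prime?
\end{problem}

\end{document}
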